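\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations and Facts}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cycle}{Cycle}
\title{Complete Intersection K-Theory by Elementary Patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short and elementary proof of the central theorem of Mandal's paper \cite{M1} on complete intersections and K-theory.

Rings are commutative and noetherian, and modules are finitely generated. A \emph{locally complete intersection ideal of height $r$} is a proper ideal that is generated by a regular sequence of length $r$ at each prime containing it. We always take $r\ge1$. A module $M$ of finite projective dimension has a class $[M]$ in $K_0(A)$, and these classes are additive in exact sequences.

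The theorem, numbered (3.1) both here and in \cite{M1}, is the following. \emph{Let $J_0=(f_1,\dots,f_r)+J_0^2$ be a locally complete intersection ideal of height $r$ in $A$, and put $J=(f_1,\dots,f_{r-1})+J_0^{(r-1)!}$. Suppose $I+J_0=A$ and a projective module $Q$ of rank $r$ maps onto $IJ$. Then $J$ and $I$ are images of projective modules $P$ and $Q'$ of rank $r$ with}
\[
[P]-r=-[A/J_0]\qquad\text{\emph{and}}\qquad Q'\oplus P\cong Q\oplus A^r .
\]

\subsection*{Discussion on earlier proofs}
Boraty\'nski \cite{B} constructed $P$ by patching two free modules along a matrix supplied by Suslin's $n!$ theorem \cite{S1}. Murthy \cite{Mu} added the formula for $[P]$. The proof of the formula in \cite{M1}, modelled on Murthy's, passes to a universal ring, computes its Grothendieck and Chow groups, and applies the Riemann--Roch theorem without denominators.

There is a second approach to $[P]$. Suslin \cite{S2} identified the $K_1$-class of his completion with that of a Suslin matrix. Using his results and $\mathbb A^1$-homotopy theory, Asok, Doran and Fasel \cite[Theorem 4.3.4]{ADF} showed that the patched bundle on the universal quadric generates the reduced $K_0$. This concerns $P$ only.

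To find $Q'$, Mandal arranges that the patching takes place along a nonzero divisor, constructs a map $Q\to P$, and compares the kernels of the two surjections in order to bound the number of generators of a cokernel. The same comparison of kernels is used in the recent paper \cite{M2}.

\subsection*{Discussion on the present proof}
Two observations replace these arguments.

(1) The class of $P$ can be computed inside the induction that proves Suslin's theorem. One identity $D\beta=\varepsilon D$ between $2\times2$ block matrices gives an exact sequence that carries the formula from $A/(f_1)$ to $A$. So we need no universal ring, Chow group, Chern class or homotopy theory. Suslin's theorem is not quoted either, since the case we need is proved along the way.

(2) If $P$ is patched along an isomorphism $\theta$, then $Q'$ is the module patched along $\theta^{-1}$. The isomorphism $Q'\oplus P\cong Q\oplus A^r$ is then formal. In particular, the hypothesis in \cite{M1} that $I$ contains a nonzero divisor can be dropped.

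We have not seen these two steps in earlier proofs. The other ingredients are known, and we prove them for completeness. The use of patching to obtain $P$ is Boraty\'nski's. The map $\partial$ of (1.3) is the usual Mayer--Vietoris boundary, and (1.2) is a form of its additivity (compare \cite{Mi}). The block matrix $\beta$ and its reduction in (2.2) come from Suslin's argument \cite{S1} (see also \cite[Chapter III]{L}). Lemma (2.1) goes back to Suslin \cite{S1} and Vaserstein \cite{V}, and the first step of its proof is a special case of a result of Roitman \cite{R}.

The whole proof of (3.1) is in Sections 1, 2 and 4. Section 3 states the theorem and derives its main consequences. Section 5 applies the same patching to the main construction \cite[(8.3)]{M1} of the second part of Mandal's paper, without the Cohen--Macaulay hypothesis made there.

\section{Preliminaries}

\begin{notations}
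Let $s+t=1$ in $A$. For projective $A$-modules $M,N$ and an isomorphism $\alpha:M_{st}\to N_{st}$, put
\[
P(\alpha)=\{(x,y)\in M_s\times N_t:\ \alpha(x)=y\text{ in }N_{st}\}.
\]
This is the module obtained by gluing over $\Spec A=D(s)\cup D(t)$. Thus $P(\alpha)_s=M_s$ and $P(\alpha)_t=N_t$, the module $P(\alpha)$ is projective, and $P(1_M)=M$.

Let $\alpha':M'_{st}\to N'_{st}$ be another such isomorphism. Linear maps $g:M_s\to M'_s$ and $h:N_t\to N'_t$ with $h\alpha=\alpha'g$ define a map $(g,h):P(\alpha)\to P(\alpha')$. Images and exactness can be checked over $A_s$ and $A_t$.

Matrices act on columns. For $\alpha$ in $GL_d(A_{st})$ we write
\[
\partial\alpha=[P(\alpha)]-d\quad\text{in }K_0(A).
\]
\end{notations}

\begin{lemma}
Let $L,M,N$ be projective $A$-modules and let $\alpha:L_{st}\to M_{st}$ and $\beta:M_{st}\to N_{st}$ be isomorphisms. Then
\[
P(\alpha)\oplus P(\beta)\cong M\oplus P(\beta\alpha).
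\]
\end{lemma}

\begin{proof}
The pair $(s^{-k},t^k)$ is an isomorphism $P(\alpha)\to P((st)^k\alpha)$, and similarly for $\beta$ and $\beta\alpha$. So we may clear denominators and assume that $\alpha$ and $\beta$ come from $A$-linear maps. Consider the split exact sequences
\[
0\to L_s\xrightarrow{\binom{\alpha}{1}}M_s\oplus L_s\xrightarrow{(1,\,-\alpha)}M_s\to0,
\]
\[
0\to M_t\xrightarrow{\binom{1}{\beta}}M_t\oplus N_t\xrightarrow{(\beta,\,-1)}N_t\to0 .
\]
Over $A_{st}$, the maps $\alpha$, $1\oplus\beta\alpha$, $\beta$ form an isomorphism from the first to the second. Hence they glue to an exact sequence
\[
0\to P(\alpha)\to M\oplus P(\beta\alpha)\to P(\beta)\to0,
\]
which splits because $P(\beta)$ is projective.
\end{proof}

\begin{corollary}
We have $\partial(\beta\alpha)=\partial\alpha+\partial\beta$ and $\partial(\alpha\oplus1)=\partial\alpha$. Elementary operations and signed permutations, on rows or on columns, do not change $\partial\alpha$.
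\end{corollary}

\begin{proof}
The first formula follows from (1.2), and the second from $P(\alpha\oplus1)=P(\alpha)\oplus A$. So $\partial$ vanishes on elementary matrices, which are commutators in size at least $3$. It vanishes on any $\alpha$ coming from $GL_d(A)$, since then $(\alpha,1):P(\alpha)\to A^d$ is an isomorphism.
\end{proof}

We also need the usual choice of generators.

\begin{lemma}
Let $J_0=(f_1,\dots,f_r)+J_0^2$ be a locally complete intersection ideal of height $r$, and let $N\ge2$. After adding suitable elements of $J_0^N$ to the $f_i$, the sequence $f_1,\dots,f_r$ is regular in $A$.
\end{lemma}

\begin{proof}
Suppose $f_1,\dots,f_{i-1}$ is regular and $i\le r$. If $\mathfrak p$ is an associated prime of $A/(f_1,\dots,f_{i-1})$, then $A_{\mathfrak p}$ has depth $i-1<r$, so $\mathfrak p\not\supseteq J_0$. By prime avoidance for cosets \cite[Theorem 124]{K}, some element of $f_i+J_0^N$ lies outside these finitely many primes.
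\end{proof}

\section{The Matrix Construction}

For rows over a ring, $v\sim v'$ means that elementary column operations take $v$ to $v'$. Recall Whitehead's lemma: a diagonal matrix of determinant $1$ is a product of elementary matrices.

\begin{lemma}
If $(a^m,b,c,\dots)$ is a unimodular row of length at least $3$ and $m\ge1$, then $(a^m,b,c,\dots)\sim(a,b^m,c,\dots)$.
\end{lemma}

\begin{proof}
First, if $px+qy=1$ and $z$ is nilpotent, then $(x,y)\sim(x+z,y)$. Indeed, $u=1+pz$ is a unit, and
\[
\begin{pmatrix}x&y\\-q&p\end{pmatrix}^{-1}
\begin{pmatrix}x+z&y\\-q/u&p/u\end{pmatrix}
\]
takes $(x,y)$ to $(x+z,y)$. This matrix has determinant $1$ and is the identity modulo $z$. So its upper left entry is a unit, and it is a product of elementary matrices.

An equivalence of two entries modulo the remaining entries lifts to an equivalence of rows: lift the operations, then correct by multiples of the remaining entries. Therefore
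\begin{align*}
(a^m,b,c,\dots)&\sim(a^m,b-a,c,\dots)\sim(b^m,b-a,c,\dots)\\
&\sim(b^m,-a,c,\dots)\sim(a,b^m,c,\dots).
\end{align*}
The first and third steps use that $a$ is nilpotent modulo $a^m$ and $b$ is nilpotent modulo $b^m$. The second uses that $b-a$ divides $b^m-a^m$.
\end{proof}

The next proposition is the main step.

\begin{proposition}
Let $s+t=1$ and let $f_1,\dots,f_r$ be a regular sequence in $A$. Let $J_0$ be an ideal containing $t,f_1,\dots,f_r$ with $J_0A_s=(f_1,\dots,f_r)A_s$. Then there is a matrix $\alpha$ in $GL_r(A_{st})$ with first row $(f_1,\dots,f_{r-1},f_r^{(r-1)!})$ and
\[
\partial\alpha=-[A/J_0].
\]
\end{proposition}

\begin{proof}
Write $R=A_{st}$. We use induction on $r$. If $r=1$, then $f_1$ is a unit of $R$, and the pair $(f_1,1)$ maps $P(f_1)$ isomorphically onto $J_0$. So $\partial(f_1)=[J_0]-1=-[A/J_0]$.

Let $r=d+1\ge2$. Put $f=f_1$ and let a bar denote reduction modulo $f$. Apply the induction hypothesis to $\bar A$ and lift the resulting matrix. We get a $d\times d$ matrix $\sigma$ over $R$ with first row $w=(f_2,\dots,f_{r-1},f_r^{(d-1)!})$, such that $\bar\sigma$ is invertible and $\partial\bar\sigma=-[A/J_0]$ in $K_0(\bar A)$. Choose $u,c$ in $R$ with $u\det\sigma=1+cf$, and put $\tau=u\adj\sigma$. Then $\sigma\tau=\tau\sigma=1+cf$.

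\smallskip
\emph{Step 1: a matrix of size $2d$ with the required class.}
With blocks of size $d$, put
\[
\beta=\begin{pmatrix}\sigma&f\\c&\tau\end{pmatrix},\qquad
\varepsilon=\begin{pmatrix}\sigma&1\\cf&\tau\end{pmatrix},\qquad
D=\begin{pmatrix}1&0\\0&f\end{pmatrix}.
\]
Multiplying out, we find $D\beta=\varepsilon D$ and
\[
\beta^{-1}=\begin{pmatrix}\tau&-f\\-c&\sigma\end{pmatrix},\qquad
\varepsilon=\begin{pmatrix}1&0\\\tau&1\end{pmatrix}
\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\begin{pmatrix}1&0\\\sigma&1\end{pmatrix}.
\]
In particular $\partial\varepsilon=0$. The matrix $D$ is defined over $A$, where it is injective with cokernel $\bar A^d$ (the second block modulo $f$). Over $R$, the map that $\varepsilon$ induces on this cokernel is $\bar\tau$. So we have an exact sequence
\[
0\to P(\beta)\xrightarrow{(D,D)}P(\varepsilon)\to P(\bar\tau)\to0,\tag{$*$}
\]
in which $P(\bar\tau)$ is patched over $\bar A$.

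Since $\bar\tau=\bar\sigma^{-1}$, (1.3) gives $[P(\bar\tau)]=d[\bar A]+[A/J_0]$ in $K_0(\bar A)$. As $f$ is a nonzero divisor, restriction of scalars defines a homomorphism $K_0(\bar A)\to K_0(A)$, and it sends $[\bar A]$ to $0$. Hence $[P(\bar\tau)]=[A/J_0]$ in $K_0(A)$, and $(*)$ gives
\[
\partial\beta=\partial\varepsilon-[P(\bar\tau)]=-[A/J_0].
\]

\smallskip
\emph{Step 2: reduction to size $d+1$.}
By (1.3), none of the following operations changes $\partial$. Modulo $\det\sigma$ the element $f$ is a unit, and the $d\times d$ matrix $\diag(f^{d-1},f^{-1},\dots,f^{-1})$ is a product of elementary matrices. Lift it to such a product $\eta$ over $R$. As $\det\sigma=\sigma\adj\sigma$, there is a matrix $\mu$ with
\[
f\eta+\sigma\mu=\Delta,\qquad\text{where }\Delta=\diag(f^d,1,\dots,1).
\]
So the first $d$ rows of $\beta\left(\begin{smallmatrix}1&\mu\\0&\eta\end{smallmatrix}\right)$ are $(\sigma\ \ \Delta)$. Use the last $d-1$ diagonal entries of $\Delta$ to clear their rows and columns, and then delete those rows and columns. The first row has zeros in the deleted columns, so it becomes $(w,f^d)$. Moving the last column to the front, we get a matrix in $GL_r(R)$ with first row
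\[
(f_1^d,f_2,\dots,f_{r-1},f_r^{(d-1)!}).
\]
If $d=1$, this is the required row. If $d\ge2$, then by (2.1) elementary column operations move the exponent $d$ from the first entry to the last, which becomes $f_r^{d!}$.
\end{proof}

\section{The Main Results}

\begin{theorem}[{\cite[(3.1)]{M1}}]
Let $J_0=(f_1,\dots,f_r)+J_0^2$ be a locally complete intersection ideal of height $r$ in $A$, and put $J=(f_1,\dots,f_{r-1})+J_0^{(r-1)!}$. Let $I$ be any ideal with $I+J_0=A$, and let $\varphi:Q\to IJ$ be a surjection with $Q$ projective of rank $r$. Then there are projective $A$-modules $P$ and $Q'$ of rank $r$ such that
\begin{enumerate}
\item[(i)] $P$ maps onto $J$ and $[P]-[A^r]=-[A/J_0]$ in $K_0(A)$;
\item[(ii)] $Q\oplus A^r\cong Q'\oplus P$, and this module maps onto $I\oplus P$;
\item[(iii)] $Q'$ maps onto $I$ and $[Q']=[Q]+[A/J_0]$ in $K_0(A)$.
\end{enumerate}
\end{theorem}

The proof is in Section 4 and does not use the rest of this section. Here we deduce the main applications, essentially as Mandal does. For $\dim A=n$, let $F_0K_0A$ be the set of classes $[A/K]$ with $K$ a locally complete intersection ideal of height $n$.

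\begin{theorem}[{\cite[(3.2)]{M1}}]
Let $\dim A=n\ge1$. Suppose that every locally complete intersection ideal $K$ of height $n$ with $[A/K]=0$ is the image of a projective (respectively, stably free) module of rank $n$. Let $I$ be a locally complete intersection ideal of height $n$ with $[A/I]\in(n-1)!\,F_0K_0A$. Then $I$ is the image of a projective module $Q'$ of rank $n$ (respectively, of one with $(n-1)!([Q']-n)=-[A/I]$).
\end{theorem}

We use two standard lemmas. As in \cite{M1}, write $B(J_0)$ for the ideal $J$ of (3.1). It depends on the chosen $f_i$.

\begin{lemma}
The ideal $B(J_0)$ is a locally complete intersection of height $r$, and $[A/B(J_0)]=(r-1)!\,[A/J_0]$.
\end{lemma}

\begin{proof}
For $k\ge1$ put $H_k=(f_1,\dots,f_{r-1})+J_0^k$. At primes containing $J_0$, this ideal is generated by the regular sequence $f_1,\dots,f_{r-1},f_r^k$. At other primes it is the unit ideal. So multiplication by $f_r^k$ is an isomorphism $A/J_0\to H_k/H_{k+1}$, and $[A/H_k]=k[A/J_0]$ by induction.
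\end{proof}

\begin{lemma}
Let $K$ be a locally complete intersection ideal of height $r$ with $K/K^2$ free, and let $\mathfrak a$ be an ideal with $\dim A/\mathfrak a<r$. Then there is an ideal $K'$ with $K'+\mathfrak a=A$ and $[A/K']=-[A/K]$, such that either $K'=A$, or $K'$ is a locally complete intersection of height $r$ with $K'/K'^2$ free.
\end{lemma}

\begin{proof}
Choose a regular sequence $g_1,\dots,g_r$ generating $K/K^2$ as in (1.4). In choosing $g_i$, avoid also those minimal primes of $\mathfrak a+(g_1,\dots,g_{i-1})$ that do not contain $K$. By induction, a prime $\mathfrak p$ that contains $\mathfrak a+(g_1,\dots,g_i)$ but not $K$ has $\dim A/\mathfrak p<r-i$. For $i=r$ there is no such prime. By Nakayama's lemma, $(g_1,\dots,g_r)=K\cap K'$ with $K+K'=A$. Then $K'+\mathfrak a=A$, the $g_i$ generate $K'$ at each prime containing it, and $[A/K]+[A/K']=[A/(g_1,\dots,g_r)]=0$.
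\end{proof}

\begin{proof}[Proof of (3.2)]
Write $[A/I]=(n-1)![A/K]$, with $K$ a locally complete intersection ideal of height $n$. Since $A/K$ is artinian, $K/K^2$ is free. Let $J_0$ be the ideal $K'$ given by (3.4) for $\mathfrak a=I$. If $J_0=A$, then $[A/I]=0$ and the hypothesis applies to $I$. Otherwise put $J=B(J_0)$. By (3.3), $[A/IJ]=[A/I]+[A/J]=0$. So a projective (respectively, stably free) module $Q$ of rank $n$ maps onto $IJ$. By (3.1), $I$ is the image of a projective module $Q'$ of rank $n$ with $(n-1)!([Q']-[Q])=(n-1)![A/J_0]=-[A/I]$.
\end{proof}

The next statement contains (3.4), (3.5) and (8.2)(1) of \cite{M1}.

\begin{theorem}
Let $J=(f_1,\dots,f_{r-1},f_r^{(r-1)!})+J^2$ be a locally complete intersection ideal of height $r$, and put $J_0=J+Af_r$. If a projective module $Q$ of rank $r$ maps onto $J$, then
\[
[Q]+[A/J_0]=[Q_0\oplus A]
\]
for some projective module $Q_0$ of rank $r-1$. The term $[A/J_0]$ vanishes if $J_0$ is generated by a regular sequence, or if $[A/J]=0$ and $K_0(A)$ has no $(r-1)!$-torsion.
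\end{theorem}

\begin{proof}
At primes containing $J$, the sequence $f_1,\dots,f_r$ is regular and generates $J_0$. At other primes both ideals are the unit ideal. So $J_0$ is as in (3.1) and $J=B(J_0)$. Apply (3.1) with $I=A$. Since $Q'$ maps onto $A$, it has the form $Q_0\oplus A$. The last assertion follows from the Koszul resolution in the first case and from (3.3) in the second.
\end{proof}

\section{Proof of Theorem 3.1}

Put $m=(r-1)!$. Adding elements of $J_0^{m+1}$ to the $f_i$ changes neither $J$ nor the hypotheses. So by (1.4) we may assume that $f_1,\dots,f_r$ is a regular sequence. Then so is $v=(f_1,\dots,f_{r-1},f_r^m)$.

We first choose the open cover. Let $S=A_{1+J}$. Since $J_0^m\subseteq J$, we have $I+J=A$, so $IS=S$. For the same reason $J_0S$ lies in the Jacobson radical of $S$. By Nakayama's lemma the $f_i$ generate $J_0S$. Hence the entries of $v$ generate $JS$ and form a basis of $JS/J^2S$ over $S/JS$. The surjection $Q\otimes S/JS\to JS/J^2S$ induced by $\varphi$ is an isomorphism, as both sides are projective of rank $r$. So, again by Nakayama's lemma, preimages of the entries of $v$ form a basis of $Q\otimes S$.

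Clearing denominators, we find $s$ in $1+J$ and an isomorphism $\iota:Q_s\to A_s^r$ such that
\[
J_0A_s=(f_1,\dots,f_r)A_s\qquad\text{and}\qquad\varphi_s=v\iota .
\]
Multiplying $s$ by an element of $I\cap(1+J)$, we may assume that $s\in I$. Put $t=1-s\in J$.

Let $\alpha$ be the matrix given by (2.2), and let $\pi:A^r\to A$ be the first projection. The isomorphism $\theta=\alpha\iota:Q_{st}\to A^r_{st}$ satisfies $\pi\theta=v\iota=\varphi$. Define
\[
P=P(\theta),\qquad Q'=P(\theta^{-1}).
\]
Both are projective of rank $r$, and the relation $\pi\theta=\varphi$ gives maps
\[
(\varphi_s,\pi_t):P\to A,\qquad(\pi_s,\varphi_t):Q'\to A .
\]
The image of the first localizes to $(IJ)_s=J_s$ and $A_t=J_t$, so it is $J$. The image of the second localizes to $A_s=I_s$ and $(IJ)_t=I_t$, so it is $I$.

The pair $(\iota,1)$ is an isomorphism $P\to P(\alpha)$. Hence $[P]-r=\partial\alpha=-[A/J_0]$, which proves (i). By (1.2),
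\[
P\oplus Q'\cong A^r\oplus P(1_Q)=A^r\oplus Q .
\]
Since $Q'$ maps onto $I$, this proves (ii). Taking classes in $K_0(A)$ proves (iii). \qed

\section{Modules with Given Chern Classes}

Let $X=\Spec A$ be connected. Let $F^k$ be the $\gamma$-filtration of $K_0(A)$ and $\Gamma(X)$ its graded ring. Chern classes $c_i$ take values in $\Gamma(X)\otimes\mathbb Q$. If $X$ is nonsingular over a field, they may instead be taken in the integral Chow ring. We use the following standard facts (see \cite{FL,F} for the first two and \cite{Ba} for the third).
\begin{enumerate}
\item[(a)] If a projective module $Q$ of rank $k$ maps onto a locally complete intersection ideal $I$ of height $k$, then $[A/I]\in F^k$ and $c_k(Q)=(-1)^k\Cycle(A/I)$.
\item[(b)] Let $0<i<k$. Then $c_i(x)=0$ in $\Gamma(X)\otimes\mathbb Q$ if a positive multiple of $x$ lies in $F^k$, and $c_i(x)=0$ in the Chow ring if $x$ is supported in codimension $k$.
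\item[(c)] A stably free module whose rank exceeds the dimension of the ring is free.
\end{enumerate}

\begin{theorem}[{compare \cite[(8.3)]{M1}}]
Let $\dim A=n$ and $1\le r_0\le r\le n\le2r_0$. For $r_0\le k\le r$, let $I_k=B(K_k)$, where $K_k$ is a locally complete intersection ideal of height $k$ with $K_k/K_k^2$ free. Let $E$ be a projective module of rank $r_0-1$ such that each $E/I_kE$ is free. Then there is a projective module $Q_r$ of rank $r$ such that
\begin{enumerate}
\item $Q_r$ maps onto $I_r$;
\item $[Q_r]-r=[E]-(r_0-1)-\sum_{k=r_0}^r[A/K_k]$;
\item $c_k(Q_r)=c_k(E)$ for $k<r_0$, and $c_k(Q_r)=(-1)^k\Cycle(A/I_k)$ for $r_0\le k\le r$.
\end{enumerate}
Moreover, $-[A/K_k]=[A/J_k]=k-[P_k]$ for a locally complete intersection ideal $J_k$ of height $k$ and a projective module $P_k$ of rank $k$.
\end{theorem}

\begin{proof}
Start with $Q_{r_0-1}=E$, and suppose $Q_{k-1}$ has been constructed. We claim that $Q_{k-1}/I_kQ_{k-1}$ is free. For $k=r_0$ this is assumed. For $k>r_0$ we have $\dim A/I_k\le n-k<r_0$. By (3.4), each $[A/K_j]$ equals $-[A/K']$ for an ideal $K'$ comaximal with $I_k$, so it restricts to zero in $K_0(A/I_k)$. The claim follows from (2) for $Q_{k-1}$ and (c).

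By (1.4) and Nakayama's lemma, as in Section 4, there is $s=1-t$ in $1+I_k$ such that (2.2) applies to $K_k$ and there is an isomorphism $\gamma:A_s^{k-1}\to(Q_{k-1})_s$. Let $\alpha$ be the matrix of (2.2). Its first row $v$ generates $I_kA_s$. Put
\[
Q_k=P\bigl((1\oplus\gamma)\alpha\bigr).
\]
The row $v$ on $A_s^k$ and the first projection on $(A\oplus Q_{k-1})_t$ glue to a surjection $Q_k\to I_k$. Since $P(1\oplus\gamma)\cong A\oplus Q_{k-1}$, (1.2) gives
\[
[Q_k]=[Q_{k-1}]+1-[A/K_k].
\]
This proves (1) and (2) for $Q_k$. By (a), its top Chern class is as stated and $(k-1)![A/K_k]=[A/I_k]$ lies in $F^k$. So by (b) its lower Chern classes are those of $Q_{k-1}$, which proves (3).

Finally, take $P_k=P(\alpha^{-1})$. For $J_k$ take the ideal $K'$ given by (3.4) for $K=K_k$ and any maximal ideal $\mathfrak a$. If $K'=A$, then $[A/K_k]=0$ and we take $J_k=K_k$ instead.
\end{proof}

\begin{thebibliography}{ADF}

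\bibitem[ADF]{ADF} A. Asok, B. Doran and J. Fasel, \emph{Smooth models of motivic spheres and the clutching construction}, Int. Math. Res. Not. (2017); arXiv:1408.0413.

\bibitem[Ba]{Ba} H. Bass, \emph{Algebraic K-Theory}, Benjamin (1968).

\bibitem[B]{B} M. Boraty\'nski, \emph{A note on set-theoretic complete intersection ideals}, J. Algebra \textbf{54} (1978).

\bibitem[F]{F} W. Fulton, \emph{Intersection Theory}, Springer-Verlag (1984).

\bibitem[FL]{FL} W. Fulton and S. Lang, \emph{Riemann--Roch Algebra}, Springer-Verlag (1985).

\bibitem[K]{K} I. Kaplansky, \emph{Commutative Rings}, revised edition, University of Chicago Press (1974).

\bibitem[L]{L} T. Y. Lam, \emph{Serre's Problem on Projective Modules}, Springer-Verlag (2006).

\bibitem[M1]{M1} S. Mandal, \emph{Complete intersection K-theory and Chern classes}, Math. Z. \textbf{227} (1998), 423--454. Numbering follows arXiv:alg-geom/9605012.

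\bibitem[M2]{M2} S. Mandal, \emph{Methods in complete intersections in corank one}, arXiv:2512.02373.

\bibitem[Mi]{Mi} J. Milnor, \emph{Introduction to Algebraic K-Theory}, Ann. of Math. Studies \textbf{72} (1971).

\bibitem[Mu]{Mu} M. P. Murthy, \emph{Zero cycles and projective modules}, Ann. of Math. \textbf{140} (1994), 405--434.

\bibitem[R]{R} M. Roitman, \emph{On unimodular rows}, Proc. Amer. Math. Soc. \textbf{95} (1985), 184--188.

\bibitem[S1]{S1} A. A. Suslin, \emph{On stably free modules}, Mat. Sb. \textbf{102(144)} (1977), 537--550.

\bibitem[S2]{S2} A. A. Suslin, \emph{Mennicke symbols and their applications in the K-theory of fields}, Lecture Notes in Math. \textbf{966}, Springer-Verlag (1982), 334--356.

\bibitem[V]{V} L. N. Vaserstein, \emph{Operations on orbits of unimodular vectors}, J. Algebra \textbf{100} (1986), 456--461.

\end{thebibliography}
\end{document}
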